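\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}
\def\bft{{\mathbf t}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\calF{{\mathcal F}}
\def\calH{{\mathcal H}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Multimagic squares in arbitrary sets]{Magic and Multimagic Squares in \\ Arbitrary Sets of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $N \ge C(\log X)^2$, \emph{any} set of
\[N^2+CN(\log X)^{10}\]
integers in $[1,X]$ contains an $N\times N$ magic square with distinct entries. This is best possible up to the power of the logarithm. The same holds for $K$-multimagic squares with $K^2\log X$ in place of $\log X$. In particular, once $N$ exceeds a polynomial in $K$ there is a $K$-multimagic square of order $N$ with distinct positive entries at most $(1+o(1))N^2$. We also show that every set of $X^\delta$ integers in $[1,X]$, with $X$ large, contains a $K$-multimagic square with distinct entries whose order depends only on $K$ and $\delta$. The proofs are elementary.
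\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{magic square} of order $N$ is an $N\times N$ array whose rows, columns and two main diagonals all have one and the same sum. An integer array is a \emph{$K$-multimagic square}, written \textbf{MMS}$(K,N)$, if the array of $j$th powers of its entries is magic for each $1\le j\le K$. We call a square \emph{proper} if its entries are distinct, and we say that a set \emph{contains} a square if it contains all of its entries.

Much of the literature asks whether one particular set contains such squares. The classical case is $\{1,\ldots,N^2\}$, where a proper square is called \emph{normal}. Normal multimagic squares were constructed for every $K$ by Derksen, Eggermont and van den Essen \cite{DEE}, and later by Zhang, Chen and Li, with orders at least exponential in $K$ (see \cite[\S1]{Flores1}). Flores \cite{Flores1,Flores2} used the circle method to obtain proper \textbf{MMS}$(K,N)$ for all $N>2K(K+1)$, with no explicit bound on the entries. He passed to prime entries through the Green--Tao theorem, following Granville \cite{Granville}. Rome and Yamagishi \cite{RY} showed that the $d$th powers contain proper magic squares of all orders $N\gg d\log d$. The mean value estimates that govern this last bound have recently been improved to linear strength by Chow and Dietmann \cite{CD} and Davidson \cite{Davidson}.

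Each of these arguments depends on the arithmetic of the set in question. We show that no arithmetic is needed, and that almost the whole of an arbitrary set can be arranged into a magic square. Throughout, $C$ denotes a large absolute constant, not necessarily the same in different statements.

\begin{theorem}\label{ThmAny}
Let $K\ge1$ and $X\ge3$, and put $L=K^2\log X$. If $N\ge CL^2$, then every set of at least
\[N^2+CNL^{10}\]
integers in $[1,X]$ contains a proper \textbf{MMS}$(K,N)$.
\end{theorem}

Thus any $P\ge C(\log X)^{20}$ integers in $[1,X]$ can be arranged into a magic square after discarding $O(\sqrt P(\log X)^{10})$ of them. Apart from the power of the logarithm, this cannot be improved.

\begin{theorem}\label{ThmSharp}
For $N\ge2$ and $X\ge 2N^3$ there is a set of
\[N^2-1+(N-1)\left\lfloor \frac{\log (X/2)}{3\log N}\right\rfloor\]
integers in $[1,X]$ which contains no proper magic square of order $N$.
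\end{theorem}

Normal multimagic squares fail to exist for infinitely many orders. For example, if $K\ge3$ and $N\equiv2 \pmod 4$, then a row would have an odd sum and an even sum of cubes. Theorem \ref{ThmAny} shows that one can come very close to a normal square for every order beyond a polynomial in $K$.

\begin{corollary}\label{CorNormal}
Let $K\ge2$ and $N\ge CK^4(\log K)^2$, and put
\[P=\lfloor N^2+CN(K^2\log N)^{10}\rfloor.\]
Then $\{1,\ldots,P\}$ contains a proper \textbf{MMS}$(K,N)$, and so does the set of the first $P$ primes.
\end{corollary}

Here $P=(1+o(1))N^2$ as $N\to\infty$, uniformly for $N\ge K^{21}$. The table below compares this with the earlier results on proper \textbf{MMS}$(K,N)$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Order $N$ & Largest entry & Source \\
\hline
some $N\le(4K-2)^K$ & $N^2$ & Zhang, Chen and Li \\
all $N>2K(K+1)$ & no bound given & Flores \cite{Flores2} \\
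all $N\ge CK^4(\log K)^2$ & $N^2+O(N(K^2\log N)^{10})$ & Corollary \ref{CorNormal} \\
\hline
\end{tabular}
\end{center}

\medskip
At the other extreme one may fix the order and ask how sparse the set can be. Euler's construction from orthogonal diagonal Latin squares, combined with the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}, finds proper magic squares in sets of size $\gg_N X^{1-1/N}$. This exponent tends to $1$ as $N$ grows. We show that the true exponent tends to $0$.

\begin{theorem}\label{ThmSparse}
Let $K\ge1$, $0<\delta\le1$ and $N>100K^2(K+1)^2\delta^{-2}$. If $X$ is large in terms of $N$ and $\delta$, then every set of at least $X^\delta$ integers in $[1,X]$ contains a proper \textbf{MMS}$(K,N)$.
\end{theorem}

This applies to $d$th powers, to $d$th powers of primes, and to integers with restricted digits. It applies equally to sets that are out of reach of the circle method. For instance, there are more than $X^{2/7}$ Carmichael numbers up to $X$ for large $X$ \cite{AGP}, so there are proper $K$-multimagic squares of Carmichael numbers for every $K$.

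The order in Theorem \ref{ThmSparse} is probably not optimal. For the set of all integers, or of all $d$th powers, the circle method reaches smaller orders than we do. For arbitrary sets and $K=1$ one needs $N\ge 1/\delta$, because Bose and Chowla \cite{BC} give $\gg X^{1/N}$ integers in $[1,X]$ whose sums of $N$ terms are all different. We have not closed the gap between $\delta^{-1}$ and $\delta^{-2}$. We do come within a logarithm of $\delta^{-1}$ if a small proportion of repeated entries is allowed.

\begin{theorem}\label{ThmMost}
Let $K\ge1$ and $0<\delta,\eps\le1$, and let $N=2^t\ge4$ satisfy $2\eps\delta N>3K(K+1)t$. If $X$ is large in terms of $N$, $\delta$ and $\eps$, then every set of at least $X^\delta$ integers in $[1,X]$ contains an \textbf{MMS}$(K,N)$ with more than $(1-\eps)N^2$ distinct entries.
\end{theorem}

\section{Overview of the Paper}\label{sec:overview}

A $K$-multimagic square is the same thing as a magic square with entries $(x,x^2,\ldots,x^K)\in\Z^K$. We therefore work with a finite subset $A$ of an arbitrary abelian group, and we write $hA$ for the set of sums of $h$ elements of $A$. Note that $|hA|$ is nondecreasing in $h$.

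It costs little to treat also the hypercubes raised in \cite[\S1]{Flores1}. An $m$-dimensional array of side $N$ is \emph{magic} if its axis-parallel lines and its $2^{m-1}$ space diagonals all have the same sum. Given integers $m,k\ge2$, we put
\[V=3^{m-1}k^m.\]
Theorems \ref{ThmAny} and \ref{ThmSparse} come from two choices of $k$ in the following result.

\begin{theorem}\label{ThmMain}
Let $m,k\ge2$. Suppose either that $N\ge 2V$ is even, or that $m=2$ and $N>16k^2$. If $A$ is a finite subset of an abelian group and
\[|A|\ge N^m+12V^5N^{m-1}|2kA|^{2m/k},\]
then $A$ contains an $m$-dimensional magic array of side $N$ with distinct entries.
\end{theorem}

For example, fix $m$ and $K$ and take $k=\lceil\log N\rceil$. For all large even $N$ one obtains $K$-multimagic hypercubes with distinct positive entries at most $N^m+O(N^{m-1}(\log N)^{5m})$.

We describe the proof for squares. By the pigeonhole principle, many small rectangles with entries in $A$ share their row and column sums, although we have no control over what these sums are. In section \ref{sec:arrays} we find a family of such rectangles which is so rich that one can keep any one entry of a member and move all of its other entries out of a prescribed set. In section \ref{sec:tilings} we tile the square by small rectangles, somewhat as in a Sudoku grid, so that every line of the square meets every position of a rectangle equally often. Filling the tiles from such families then produces a magic square, whatever the unknown sums may be. We do this in section \ref{sec:existence}, one thin layer at a time, and each layer draws on those elements of $A$ which remain unused. This is why almost nothing is wasted. Theorems \ref{ThmSharp} and \ref{ThmMost} are proved in section \ref{sec:complements}.

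Several ingredients have precedents. The use of the pigeonhole principle is familiar from Tarry's problem and from Ruzsa's work on symmetric equations \cite{Ruzsa}. Lemma \ref{LemmaHolder} is the known weak norming property of complete bipartite graphs and their higher dimensional analogues (see Hatami \cite{Hatami} and Conlon and Lee \cite{CL}). Inequalities of this kind were used to discard degenerate configurations by Janzer and Sudakov \cite{JS}. Latin squares also supply the initial solution in \cite{Flores1}, where they serve as nonsingular local points.

\section{Arrays with equal line sums}\label{sec:arrays}

A \emph{shape} is a set
\[I=\{0,\ldots,l_1-1\}\times\cdots\times\{0,\ldots,l_m-1\}\quad\text{with}\quad k\le l_1,\ldots,l_m\le 2k.\]
Its elements are called \emph{positions}, and its \emph{volume} is $s=l_1\cdots l_m$. In this section a line means an axis-parallel line of $I$. There are at most $ms/k$ of these.

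\begin{definition}
A nonempty family $\calF\subset A^I$ is \emph{$u$-flexible} if the following hold.
\begin{enumerate}
\item[(F1)] For each line of $I$, all members of $\calF$ have the same sum along that line.
\item[(F2)] Each member of $\calF$ has distinct entries.
\item[(F3)] Given $\bfx\in\calF$, $a\in I$ and $U\subset A$ with $|U|\le u$, there exists $\bfy\in\calF$ with $y_a=x_a$ and $y_b\notin U$ for all $b\ne a$.
\end{enumerate}
\end{definition}

Applying (F3) twice, at two different positions, we see that a $u$-flexible family also has a member with no entry in $U$.

Let $\Gamma$ be the compact group of characters of the discrete group generated by $A$, with its Haar probability measure. Attach a variable $\alpha_\ell\in\Gamma$ to each line $\ell$, and write $\alpha(a)=\prod_{\ell\ni a}\alpha_\ell$. For continuous functions $g_a:\Gamma\to[0,\infty)$ indexed by $a\in I$, define
\[T\big((g_a)_{a\in I}\big)=\int\prod_{a\in I}g_a(\alpha(a))\d\alpha.\]
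When every $g_a$ equals $g$ we abbreviate this to $T(g)$.

\begin{lemma}\label{LemmaHolder}
One has $T\big((g_a)_{a\in I}\big)\le\prod_{a\in I}T(g_a)^{1/s}$.
\end{lemma}
\begin{proof}
Fix the variables $\beta$ attached to the lines in the first direction. Every other line lies in exactly one of the slices $\{a:a_1=i\}$. The integral over the remaining variables therefore factors as $\prod_iH_i(\beta)$, where $H_i\ge0$ involves only the functions in slice $i$. By H\"older's inequality,
\[T\big((g_a)_{a\in I}\big)\le\prod_{0\le i<l_1}\left(\int H_i(\beta)^{l_1}\d\beta\right)^{1/l_1}
=\prod_{0\le i<l_1}T\big((g_{(i,a_2,\ldots,a_m)})_{a\in I}\big)^{1/l_1}.\]
Repeating this for each factor in the directions $2,\ldots,m$ gives the result.
\end{proof}

\begin{lemma}\label{LemmaFlexible}
Let $I$ be a shape of volume $s$, let $u\ge1$, and let $A$ be nonempty. Put $P=|A|$ and $\Lambda=|2kA|^{m/k}$. If $P\ge4s^4u\Lambda^2$, then there is a $u$-flexible family $\calF\subset A^I$.
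\end{lemma}
\begin{proof}
Write $\bfx\sim\bfy$ if $\bfx,\bfy\in A^I$ have the same sum along every line. Choose $\bfx$ and $\bfy$ independently and uniformly from $A^I$, and let $\rho=\Pr(\bfx\sim\bfy)$. Each line sum takes at most $|2kA|$ values, so there are at most $\Lambda^s$ equivalence classes. Hence $\rho\ge\Lambda^{-s}$ by Cauchy's inequality. On the other hand, orthogonality gives
\[\rho=T(|f|^2),\quad\text{where}\quad f(\gamma)=\frac1P\sum_{x\in A}\gamma(x).\]

Fix positions $a\ne b$. Applying Lemma \ref{LemmaHolder} with $g_a=g_b=1$ and all other functions equal to $|f|^2$, we obtain
\[J:=\int\prod_{c\ne a,b}|f(\alpha(c))|^2\d\alpha\le\rho^{1-2/s}\le\Lambda^2\rho.\]
By orthogonality, the probability that $\bfx\sim\bfy$, $x_a=y_a$ and $x_b=y_b$ is $J/P^2$. Likewise, the probability that $\bfx\sim\bfy$ and $x_a=x_b$ is
\[\frac1P\int f(\alpha(a)\alpha(b))\,\overline{f(\alpha(a))f(\alpha(b))}\prod_{c\ne a,b}|f(\alpha(c))|^2\d\alpha\le \frac JP.\]
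From now on we condition on the event $\bfx\sim\bfy$. Then
\begin{equation}\label{Collisions}
\Pr(x_a=y_a,\ x_b=y_b)\le\frac{\Lambda^2}{P^2}\quad\text{and}\quad\Pr(x_a=x_b)\le\frac{\Lambda^2}{P}.
\end{equation}
Moreover, given their common class, $\bfx$ and $\bfy$ are independent and uniform on it.

Put $\tau=2s^2\Lambda^2/P^2$. Call $\bfx$ \emph{good} if its entries are distinct and if, for all $a\ne b$, a proportion at most $\tau$ of its class agrees with $\bfx$ at both $a$ and $b$. By (\ref{Collisions}) and Markov's inequality, $\bfx$ fails to be good with probability at most
\[\binom s2\left(\frac{\Lambda^2}{P}+\frac1{2s^2}\right)<\frac12.\]
Some class $\calH$ therefore has more than $|\calH|/2$ good members.

Start with the good members of $\calH$. As long as there is a pair $(a,x)\in I\times A$ for which the number of remaining arrays with entry $x$ at position $a$ is positive but less than $|\calH|/(2sP)$, delete all of these arrays. Each pair is used at most once, so fewer than $|\calH|/2$ arrays are deleted. The family $\calF$ which remains is nonempty and satisfies (F1) and (F2).

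Finally let $\bfx$, $a$ and $U$ be as in (F3). At least $|\calH|/(2sP)$ arrays $\bfy\in\calF$ have $y_a=x_a$. For given $b\ne a$ and $z\in U$, at most $\tau|\calH|$ of them have $y_b=z$, since any one such array is good. The number which have an entry in $U$ at a position other than $a$ is thus at most
\[(s-1)u\tau|\calH|<\frac{2s^3u\Lambda^2}{P^2}|\calH|\le\frac{|\calH|}{2sP}.\]
This proves (F3).
\end{proof}

\section{Balanced tilings}\label{sec:tilings}

Consider the $N^m$ cells of an array of side $N$. A \emph{box} of shape $I$ is the image of a specified map
\[(a_1,\ldots,a_m)\mapsto(\phi_1(a_1),\ldots,\phi_m(a_m))\]
from $I$ to the cells, where each $\phi_r$ is injective. Each cell of a box thus has a position in $I$. The cells of a box need not be adjacent. A cell is \emph{diagonal} if it lies on a space diagonal.

\begin{definition}
A \emph{balanced tiling} is a partition of the cells into boxes, together with a partition of the boxes into \emph{layers}, having the following properties.
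\begin{enumerate}
\item[(B1)] The boxes in a layer have a common shape, of volume at most $V$.
\item[(B2)] For each layer there exists $\mu\in\{1,2,3\}$ such that every axis-parallel line and every space diagonal contains exactly $\mu$ cells of that layer in each position.
\item[(B3)] No box contains two diagonal cells.
\end{enumerate}
\end{definition}

\begin{lemma}\label{LemmaVolumes}
Every integer $n\ge V$ is a sum of volumes of shapes, each volume being at most $V$.
\end{lemma}
\begin{proof}
Write $V_m=3^{m-1}k^m$. We show by induction on $m\ge1$ that every $n\ge V_m$ is a sum of products $l_1\cdots l_m$ with $k\le l_1<2k$ and $l_2,\ldots,l_m\in\{k,k+1\}$. This is clear for $m=1$.

For $m\ge2$, choose $n'\equiv n\pmod k$ with $V_{m-1}\le n'<V_{m-1}+k$, and write $n=(k+1)n'+kn''$. Since $n\ge3kV_{m-1}$ and $V_{m-1}\ge k$, we have
\[kn''\ge(2k-1)V_{m-1}-k^2+1>k(V_{m-1}-1).\]
Hence $n''\ge V_{m-1}$, and the induction hypothesis applies to both $n'$ and $n''$. For $m\ge2$ each product is at most $(2k-1)(k+1)^{m-1}\le V_m$.
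\end{proof}

Our tilings are built from cyclic Latin arrays. Give the cell $(i_1,\ldots,i_m)\in\Z_q^m$ the \emph{symbol} $i_1+\cdots+i_m\in\Z_q$, where $\Z_q=\Z/q\Z$. Every axis-parallel line contains each symbol once. Let $I$ be a shape of volume $s\le q$, and consider an interval of symbols $[c,c+s)$. For each $\bft\in\Z_q^m$ with symbol $c$, define a box by
\begin{equation}\label{CyclicBox}
(a_1,\ldots,a_m)\mapsto\bft+(a_1,\ l_1a_2,\ l_1l_2a_3,\ \ldots,\ l_1\cdots l_{m-1}a_m).
\end{equation}
The cell in position $a$ has symbol $c+a_1+l_1a_2+l_1l_2a_3+\cdots$, which gives a bijection between $I$ and $[c,c+s)$. These boxes therefore partition the cells whose symbols lie in the interval, and the position of a cell is determined by its symbol.

\begin{lemma}\label{LemmaEven}
If $N\ge2V$ is even, then a balanced tiling exists.
\end{lemma}
\begin{proof}
Put $q=N/2$, and cut the array into $2^m$ blocks of side $q$. Each space diagonal passes through two blocks, which we label $\eta=0$ and $\eta=1$. Each block meets exactly one space diagonal, and the $q$ diagonal cells in the block take each value of each coordinate of the block once. We may therefore identify each side of each block with $\Z_q$ in such a way that the diagonal cells of the block are
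\[(i+\eta,\ i,\ i,-i,\ \ldots,\ i,-i)\qquad(i\in\Z_q)\]
if $m$ is even, and
\[(i,-i,\ \ldots,\ i,-i,\ i)\qquad(i\in\Z_q)\]
if $m$ is odd. Their symbols are $2i+\eta$ and $i$ respectively. In both cases each space diagonal contains every symbol exactly twice, as does each axis-parallel line.

By Lemma \ref{LemmaVolumes} we may split $[0,q)$ into intervals whose lengths are volumes of shapes and are at most $V$. For each interval, the boxes (\ref{CyclicBox}) in all of the blocks form one layer. Then (B1) holds, and (B2) holds with $\mu=2$.

Suppose that positions $a$ and $b$ of one box are both diagonal cells. Comparing the first two coordinates gives
\[(a_1-b_1)\pm l_1(a_2-b_2)\equiv0\pmod q\]
for one choice of sign. The left hand side is less than $l_1l_2\le q$ in absolute value, so it vanishes, and this forces $a_1=b_1$. A diagonal cell of a block is determined by its first coordinate, so $a=b$. This proves (B3).
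\end{proof}

For odd $N$ the two diagonals of a square cross, and a different arrangement is needed.

\begin{lemma}\label{LemmaOdd}
If $m=2$ and $N>16k^2$ is odd, then a balanced tiling exists.
\end{lemma}
\begin{proof}
Write $N=2h+1$, so that $h\ge8k^2$, and index the rows and columns by $\Z_N$. Define an involution $\iota$ of $\Z_N$ by
\[\iota(0)=0,\qquad \iota(i)=i+h\quad(1\le i\le h),\qquad \iota(i)=i-h\quad(h<i\le2h).\]
List the rows so that row $0$ is in the middle and rows $i$ and $\iota(i)$ are placed symmetrically about it. Give column $-i/2$ the same place among the columns as row $i$ has among the rows, where the division is in $\Z_N$. The two diagonals are then
\[D_1=\{(i,-i/2):i\in\Z_N\}\quad\text{and}\quad D_2=\{(i,-\iota(i)/2):i\in\Z_N\}.\]

The symbols on $D_1$ are the residues $i/2$, so each occurs once. The symbols on $D_2$ are the residues $(2i-\iota(i))/2$. As $i$ runs over $1,\ldots,h$, the residue $2i-\iota(i)$ runs over $1-h,\ldots,0$. As $i$ runs over $h+1,\ldots,2h$, it runs over $0,\ldots,h-1$, and at $i=0$ it is $0$. Let $v$ be whichever of $(N\pm1)/4$ is an integer, so that $\{h/2,-h/2\}=\{v,N-v\}$ in $\Z_N$. We conclude that $D_2$ contains the symbol $0$ three times, omits $v$ and $N-v$, and contains every other symbol once.

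Assign the shape with $l_1=l_2=k$ to each of the intervals
\[[0,k^2),\qquad[v,v+k^2),\qquad[N-v,N-v+k^2),\]
and let all of the resulting boxes (\ref{CyclicBox}) form a single layer. The symbols $0$, $v$ and $N-v$ all correspond to the position $(0,0)$, so this layer satisfies (B2) with $\mu=3$. The three gaps have lengths $v-k^2$, $N-2v-k^2$ and $v-k^2$, each at least $3k^2=V$. Split them into intervals by Lemma \ref{LemmaVolumes}, and let each of these intervals give one layer. These layers satisfy (B2) with $\mu=1$, and (B1) holds throughout.

It remains to check (B3). At a diagonal cell $(i,j)$ the residue $i+2j$ lies in $\{0,h,h+1\}$, and it is $0$ on $D_1$. On a box (\ref{CyclicBox}) this residue equals a constant plus the integer
\[\psi(a)=a_1+2l_1a_2.\]
The map $\psi$ is injective on $I$, and $0\le\psi(a)<2V<h$. Suppose that distinct positions $a$ and $b$ of one box are diagonal cells. Then $\psi(a)-\psi(b)$ is nonzero, is less than $h$ in absolute value, and is congruent modulo $N$ to one of $0$, $\pm1$, $\pm h$. It must therefore be $\pm1$, and both cells lie on $D_2$. But $|\psi(a)-\psi(b)|=1$ forces $a_2=b_2$, so the two cells lie in one column. This is impossible.
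\end{proof}

\section{Existence of proper magic squares}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Take a balanced tiling from Lemma \ref{LemmaEven} or Lemma \ref{LemmaOdd}. We fill its layers one after another with distinct elements of $A$. It suffices to arrange that each layer contributes the same amount to every axis-parallel line and every space diagonal.

Consider the next layer, with shape $I$, volume $s\le V$ and multiplicity $\mu$. By (B2) it has at most $u=3sN^{m-1}$ cells. Let $A'$ be the set of elements of $A$ not used in earlier layers. Then
\[|A'|\ge|A|-N^m\ge12V^5N^{m-1}|2kA|^{2m/k}\ge4s^4u\,|2kA'|^{2m/k}.\]
Lemma \ref{LemmaFlexible} gives a $u$-flexible family $\calF\subset(A')^I$. By (F1), all members of $\calF$ have the same total sum, say $\sigma$.

By (B2), the cells of the layer on any one space diagonal can be divided into $\mu$ \emph{groups}, each containing exactly one cell in each position. The groups are pairwise disjoint, except that when $N$ is odd the central cell belongs to two of them. We first fill the groups one at a time, and then the boxes of the layer one at a time. To fill a group or a box, we choose $\bfy\in\calF$ and write $y_a$ in its cell with position $a$, for each $a\in I$.

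When the turn of a group or a box comes, at most one of its cells has already been filled. For boxes this is (B3). If there is such a cell, with position $a$, then its entry is $x_a$ for some $\bfx\in\calF$. Let $U$ be the set of entries written in the layer so far, so that $|U|\le u$. By (F3) and the remark following it, we can choose $\bfy$ to agree with the existing entry, if there is one, and to avoid $U$ elsewhere. In view of (F2), the entries remain distinct. At the end, every group and every box of the layer carries a member of $\calF$.

Each space diagonal receives $\mu$ groups, and hence the sum $\mu\sigma$. Now let $\ell$ be a line of the array in direction $r$. It meets each box either not at all or in the image of a line of $I$ in direction $r$. By (B2), each line of $I$ in direction $r$ arises in this way from exactly $\mu$ boxes of the layer. These lines partition $I$, so by (F1) the layer also contributes $\mu\sigma$ to $\ell$.
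\end{proof}

Given a set $B$ of integers in $[1,X]$, put
\begin{equation}\label{Moment}
A=\{(x,x^2,\ldots,x^K):x\in B\},\quad\text{so that}\quad |hA|\le h^KX^{K(K+1)/2}.
\end{equation}
By Theorem \ref{ThmMain} with $m=2$, the set $B$ contains a proper \textbf{MMS}$(K,N)$ as soon as some integer $k\ge2$ satisfies
\begin{equation}\label{Criterion}
N>16k^2\quad\text{and}\quad|B|\ge N^2+2916\,k^{10}N(2k)^{4K/k}X^{2K(K+1)/k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmAny}]
Take $k=\lceil L\rceil$, so that $2\le k\le2L$ and $K\le\sqrt k$. Since $\log 2k\le2\sqrt k$, we have $(2k)^{4K/k}\le e^8$. Also $X^{2K(K+1)/k}\le e^4$. Hence (\ref{Criterion}) holds if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorNormal}]
Let $C_0$ be the constant in Theorem \ref{ThmAny}. If $C$ is large enough, then $P\le N^9$, and both of the sets in question lie in $[1,N^{10}]$. With $X=N^{10}$ we have $L=10K^2\log N$. For large $C$, the hypothesis on $N$ gives $N\ge C_0L^2$, and also $P\ge N^2+C_0NL^{10}$. Theorem \ref{ThmAny} now applies.
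\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSparse}]
Let $k$ be the largest integer with $16k^2<N$. As $N>400$ we have $k\ge5$, whence $\sqrt N\le4(k+1)\le5k$. It follows that
\[\frac{2K(K+1)}{k}\le\frac{10K(K+1)}{\sqrt N}<\delta,\]
so (\ref{Criterion}) holds for large $X$.
\end{proof}

\section{Sharpness, and squares with few repetitions}\label{sec:complements}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Put $M=N^3$ and $J=\lfloor\log(X/2)/\log M\rfloor$. Consider the union of the sets
\[B_0=\{1,\ldots,N^2-1\}\quad\text{and}\quad B_j=\{M^j+1,\ldots,M^j+N-1\}\quad(1\le j\le J).\]
It lies in $[1,X]$ and has the stated size. Suppose that it contains a proper magic square of order $N$. The sum of a row is $c_0+c_1M+\cdots+c_JM^J$, where $0\le c_0<M$ and, for $j\ge1$, the digit $c_j$ counts the entries of that row in $B_j$. By the uniqueness of expansions in base $M$, each $c_j$ is the same for all rows. Thus $Nc_j\le|B_j|<N$, and so $c_j=0$ for $j\ge1$. All $N^2$ entries then lie in $B_0$, which is too small.
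\end{proof}

Theorem \ref{ThmMost} rests on a lower bound for the total number of magic squares, proper or not.

\begin{lemma}\label{LemmaCount}
Let $A$ be a nonempty finite subset of $\Z^K$, let $N=2^t\ge4$, and put $S=|N^2A|$. Then a proportion at least $S^{-3tN}$ of the $N\times N$ arrays with entries in $A$ are magic.
\end{lemma}
\begin{proof}
Index the rows and the columns by the field $\F$ with $N$ elements. List both in the same order, with $i$ and $i+1$ placed symmetrically. The diagonals are then given by $i+j=0$ and $i+j=1$. Fix $\lambda\in\F\setminus\{0,1\}$, and let $z(i,\omega)$ denote the entry in cell $(i,\lambda i+\omega)$. Every row, column and diagonal is a level set of $i+c\omega$ for one of the three values $c=0$, $\lambda^{-1}$, $(1+\lambda)^{-1}$. The additive characters of $\F$ take the values $\pm1$. By Fourier inversion, all of these level sets have the same sum provided that
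\begin{equation}\label{CharEq}
\sum_{i}\sum_{\omega\in\F}\chi(i+c\omega)z(i,\omega)=0
\end{equation}
for the three values of $c$ and all nontrivial characters $\chi$, where $i$ runs over $\F$.

Let $e_1,\ldots,e_t$ be a basis of $\F$ over $\F_2$, and let $W_r$ be the span of $e_1,\ldots,e_r$. Let $Z_r$ be the set of maps $z:W_r\times\F\to A$ which satisfy (\ref{CharEq}), with $i$ running over $W_r$, for the three values of $c$ and all nontrivial $\chi$ with $\chi(e_{r+1})=\cdots=\chi(e_t)=1$. Let $\rho_r$ be the proportion of maps $W_r\times\F\to A$ which lie in $Z_r$. Then $\rho_0=1$.

Given $z,z'\in Z_{r-1}$, extend $z$ to $W_r\times\F$ by putting $z(i+e_r,\omega)=z'(i,\omega)$ for $i\in W_{r-1}$. The equations defining $Z_r$ with $\chi(e_r)=1$ hold automatically. Each of the $3\cdot2^{r-1}$ equations with $\chi(e_r)=-1$ asks that a fixed signed sum of at most $N^2$ entries take the same value at $z$ and at $z'$. Such a sum takes at most $S^2$ values. Cauchy's inequality therefore gives
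\[\rho_r\ge\rho_{r-1}^2\,S^{-3\cdot2^r}.\]
By induction $\rho_r\ge S^{-3r2^r}$, and the case $r=t$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMost}]
Let $B$ be the given set, define $A$ by (\ref{Moment}), and put $n=\lceil\eps N^2\rceil$. Fix an ordering of the cells. If an array has at most $(1-\eps)N^2$ distinct entries, then there are $n$ cells each of which repeats an earlier cell. For large $X$ the proportion of such arrays is thus at most
\[(N^4/|A|)^n\ll_N X^{-\eps\delta N^2}.\]
By Lemma \ref{LemmaCount} and (\ref{Moment}), the proportion of magic arrays is $\gg_{K,N}X^{-3tNK(K+1)/2}$. Since $2\eps\delta N>3K(K+1)t$, the second proportion exceeds the first when $X$ is large.
\end{proof}

\end{document}
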